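# A short proof of global weak solvability for haptotaxis with a degenerate diffusion tensor

Claude

*Autonomous unpublished manuscript*

**Abstract.** Heihoff proved that a haptotaxis system with a possibly degenerate diffusion tensor has global weak solutions in dimensions two and three. His proof first constructs global classical solutions of a regularized system. We give a direct proof in which the approximate cell density is the exponential of a polynomial and solves an ordinary differential equation. A single entropy inequality gives both the global existence of these approximations and all the bounds needed for their convergence. The tensor is never regularized, and no elliptic or parabolic theory is used. The same proof covers every dimension, Lipschitz domains, bounded measurable tensors and every superlinear logistic exponent.

## 1. The theorem

Let $\Omega\subset\mathbb R^n$ be a bounded Lipschitz domain, and let $\chi,\mu>0$ and $r>1$. Let $D(x)$ be a bounded measurable field of symmetric positive semidefinite matrices, and let $b(x)$ be a vector field. We consider

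$$
\begin{aligned}
u_t&=\nabla\cdot J+f(u), & J&=D\nabla u+ub-\chi uD\nabla w,\\
w_t&=-uw, & f(s)&=\mu(s-s^r),
\end{aligned}
\tag{1}
$$

with $J\cdot\nu=0$ on $\partial\Omega$ and initial data $(u_0,w_0)$. The choice $b=\nabla\cdot D$ gives the haptotaxis model with myopic diffusion studied in [5].

### Notation and weak solutions

We write $\int=\int_\Omega dx$, $\|\cdot\|_q=\|\cdot\|_{L^q(\Omega)}$, and

$$
Q_T=\Omega\times(0,T),\qquad \nabla_D=\sqrt D\,\nabla,\qquad p=\frac{2r}{r+1}\in(1,r).
$$

Smooth functions on closed sets are restrictions of smooth functions on the whole space.

As in [5], $W^{1,q}_D$ is the completion of $C^\infty(\overline\Omega)$ in the norm $\|\phi\|_q+\|\nabla_D\phi\|_q$. We realize it as the closure of

$$
\{(\phi,\nabla_D\phi):\phi\in C^\infty(\overline\Omega)\}\quad\text{in }L^q(\Omega)^{1+n}.
$$

The two components of any element are again written $\phi$ and $\nabla_D\phi$. We never need the first component to determine the second. Since $C^\infty(\overline\Omega)$ is dense in $W^{1,2}(\Omega)$, the map $\phi\mapsto(\phi,\sqrt D\nabla\phi)$ sends $W^{1,2}(\Omega)$ continuously into $W^{1,2}_D$.

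A *global weak solution* of (1) is a pair $u,w\ge0$ with the following properties. For every $T>0$,

$$
u\in L^p(0,T;W_D^{1,p})\cap L^r(Q_T),\qquad
w\in L^2(0,T;W_D^{1,2})\cap L^\infty(Q_\infty),
\tag{2}
$$

and each term of $J=\sqrt D\,\nabla_Du+ub-\chi u\sqrt D\,\nabla_Dw$ lies in $L^1(Q_T)$. For every $\varphi\in C_c^\infty(\overline\Omega\times[0,\infty))$,

$$
\iint_{Q_\infty}u\varphi_t+\int u_0\varphi(\cdot,0)
=\iint_{Q_\infty}\big(J\cdot\nabla\varphi-f(u)\varphi\big),
\tag{3}
$$

$$
\iint_{Q_\infty}w\varphi_t+\int w_0\varphi(\cdot,0)=\iint_{Q_\infty}uw\varphi .
\tag{4}
$$

This is Definition 2.11 of [5], together with the regularity asserted in Theorem 2.12 there. We have corrected a misprint in the arXiv version, where the two initial terms carry a minus sign. Symmetry of $D$ is implicit in [5], whose energy identity uses it.

The main result of [5] is the following.

**Theorem 1 (Heihoff [5, Theorem 2.12]).** *Let $n\in\{2,3\}$, let $\partial\Omega$ be smooth, and let $r\ge2$ and $\beta\in[\frac12,1)$ satisfy $\frac{\beta}{1-\beta}\le r$. Let $D$ be continuous on $\overline\Omega$, with $b=\nabla\cdot D\in L^2(\Omega)^n$. Assume that, for some constant $A_0$,*

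$$
\int|b\cdot\Phi|\le A_0\Big(1+\int(\Phi\cdot D\Phi)^\beta\Big)\qquad\text{for all }\Phi\in C^0(\overline\Omega;\mathbb R^n),
$$

*and that $W_D^{1,2}$ embeds compactly into $L^1(\Omega)$. Let $u_0,w_0\ge0$ satisfy $u_0\ln u_0\in L^1(\Omega)$, $w_0\in C^0(\overline\Omega)$ and $\sqrt{w_0}\in W^{1,2}(\Omega)$. Then (1) has a global weak solution.*

### Previous work

Corrias, Perthame and Zaag [2] used the entropy structure of this type of system to construct weak solutions when the diffusion is the Laplacian. Degenerate myopic diffusion in one dimension was treated by Winkler and Surulescu [11] and by Winkler [10].

The only proof of Theorem 1 that we know is the one in [5]. It has three stages.

1. Classical solutions are constructed for smooth positive definite tensors. This uses local parabolic theory, a Moser iteration and a $W^{1,4}$ estimate for $w$. The last estimate is the source of the restriction $n\le3$.
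2. The tensor $D$ is approximated, using semigroups with oblique boundary conditions, by positive definite tensors with $(\nabla\cdot D_\varepsilon)\cdot\nu=0$ that satisfy the divergence estimate uniformly.
3. The limit is taken using an entropy inequality, a second estimate obtained by testing with $u^{-1/2}$, a bound for $(\sqrt u)_t$, and the Aubin–Lions lemma.

The recent work of Mohan, Hussein, Simeon and Surulescu [8] builds on the same framework for a related three-component model. It treats classical solutions first and then obtains weak solutions for degenerate tensors in two dimensions. Eckardt and Zhigun [3] construct very weak solutions of a different, nonlocal equation with degenerate myopic diffusion.

### What is new

Our proof replaces the first two stages by an ordinary differential equation. Of the estimates in the third stage, it keeps only the entropy inequality. In particular, the classical existence theorem of [5] is neither used nor reproved. The argument gives a more general statement.

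**Theorem 2.** *Let $n\ge1$ and $r>1$, let $\Omega$ and $D$ be as at the start of this section, and let $b\in L^{r/(r-1)}(\Omega)^n$. Assume:*

**(A)** *There is $A>0$ such that $\big|\int b\cdot\nabla\phi\big|\le A\big(1+\int|\nabla_D\phi|^p\big)$ for all $\phi\in C^\infty(\overline\Omega)$.*

**(B)** *Every sequence in $C^\infty(\overline\Omega)$ that is bounded in $W_D^{1,2}$ has a subsequence converging in $L^1(\Omega)$.*

*Let $u_0,w_0\ge0$ satisfy $u_0\ln u_0\in L^1(\Omega)$ and $\sqrt{w_0}\in W^{1,2}(\Omega)\cap L^\infty(\Omega)$. Then (1) has a global weak solution.*

**Theorem 2 contains Theorem 1.** If $r\ge2$, then $L^2(\Omega)\subset L^{r/(r-1)}(\Omega)$. The condition $\frac\beta{1-\beta}\le r$ is equivalent to $2\beta\le p$. So (A) follows by taking $\Phi=\nabla\phi$ and using $s^{2\beta}\le1+s^p$. The compact embedding gives (B).

### The idea and its sources

The entropy computation uses only two facts: $\ln u$ is an admissible test function in the first equation, and the second equation holds exactly. A Galerkin method for $v=\ln u$ preserves the first fact. The formula $w=w_0\exp(-\int_0^tu)$ preserves the second.

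The entropy is the one used in [2, 10, 5], and we absorb the drift term as in [5]. Approximation in entropy variables, with a small term that controls the entropy variable, is known for cross-diffusion systems; see Jüngel [6] and, for Galerkin versions, Egger [4] and Braukhoff, Perugia and Stocker [1]. Matching moments by exponentials of polynomials is familiar from Levermore's moment closures [7]. Step 3 below is an elementary Aubin–Lions type argument in the spirit of Rossi and Savaré [9]. No theorem from these papers is used.

Besides basic integration theory and weak compactness in $L^q$ for $1<q<\infty$, we use four textbook facts.

- **Picard–Lindelöf.** A vector field on a Banach space that is Lipschitz on bounded sets has a maximal $C^1$ trajectory from each point. If its existence time is finite, the trajectory is unbounded.
- **Helly.** A uniformly bounded sequence of functions on $[0,T]$ with uniformly bounded variation has a subsequence converging at every point.
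- **Vitali.** On a finite measure space, if $a_k\to a$ a.e. and $|a_k|^q$ is uniformly integrable, then $a_k\to a$ in $L^q$.
- **Weierstrass.** Polynomials are dense in $C^0$ and in $C^1$ of a closed cube.

## 2. Proof of Theorem 2

For $s\ge 0$ put

$$
h(s)=s\ln s-s+1,\qquad g(s)=-f(s)\ln s=\mu(s^r-s)\ln s .
$$

Both functions are nonnegative, and $g(s)/s^r\to\infty$ as $s\to\infty$. Maximizing $sy-e^y$ over $y$ gives

$$
sy\le h(s)+e^y-1\qquad(s\ge0,\ y\in\mathbb R).
\tag{5}
$$

In particular $s\le h(s)+2$. The constants $C$ and $C_T$ below may change from line to line but never depend on $k$.

### Step 1. An ordinary differential equation

Fix $k\ge1$, and let $V_k$ be the space of polynomials in $x$ of degree at most $k$. We omit the index $k$ from the unknowns for now.

The function $v\mapsto\int\big(e^v+\frac{v^2}{2k}-u_0v\big)$ is smooth and coercive on the finite-dimensional space $V_k$. So it has a minimizer $v^0$, and

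$$
\int\Big(e^{v^0}+\frac{v^0}k\Big)\psi=\int u_0\psi\qquad\text{for all }\psi\in V_k .
\tag{6}
$$

Taking $\psi=v^0$ and applying (5) to $u_0v^0$ gives

$$
\int\Big(h(e^{v^0})+\frac{(v^0)^2}k\Big)\le\int h(u_0)<\infty .
\tag{7}
$$

To a pair $(v,U)\in V_k\times C^1(\overline\Omega)$ we associate

$$
u=e^v,\qquad z=\sqrt{w_0}\,e^{-U/2},\qquad w=z^2=w_0e^{-U},
$$

and the flux $J$ given by (1). Then $u$ is smooth and positive. Since $\sqrt{w_0}\in W^{1,2}\cap L^\infty$, we have $w_0,z,w\in W^{1,2}(\Omega)$ and $\nabla w=2z\nabla z$. Starting from $(v,U)(0)=(v^0,0)$, we solve

$$
U_t=u,\qquad
\frac d{dt}\int\Big(u+\frac vk\Big)\psi=\int\big(f(u)\psi-J\cdot\nabla\psi\big)\quad\text{for all }\psi\in V_k .
\tag{8}
$$

This is an ordinary differential equation in $V_k\times C^1(\overline\Omega)$. Indeed, in an $L^2$-orthonormal basis $(\psi_i)$ of $V_k$, the matrix multiplying $v_t$ is $\big(\int(e^v+\frac1k)\psi_i\psi_j\big)_{i,j}$. It is symmetric with eigenvalues at least $1/k$, so its inverse is a smooth function of $v$.

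The space $C^1(\overline\Omega)$ is a Banach algebra, and multiplication $C^1(\overline\Omega)\times W^{1,2}(\Omega)\to W^{1,2}(\Omega)$ is bounded. Hence $u\in C^1(\overline\Omega)$, $z,w\in W^{1,2}(\Omega)$ and $f(u),J\in L^1(\Omega)$ are $C^1$ functions of $(v,U)$ that are Lipschitz on bounded sets.

Picard–Lindelöf therefore gives a solution of (8) on a maximal interval $[0,T_*)$. Along it, $z\in C^1([0,T_*);W^{1,2}(\Omega))$ and

$$
z_t=-\tfrac12uz,\qquad 0\le w\le w_0 .
$$

### Step 2. The entropy inequality

The left side of the second equation in (8) is $\int(u_t+v_t/k)\psi$. At each time take $\psi=v(t)=\ln u(t)$, which belongs to $V_k$. Since $\nabla v=\nabla u/u$, we get

$$
\frac d{dt}\int\Big(h(u)+\frac{v^2}{2k}\Big)
=-\int\frac{|\nabla_Du|^2}u-\int b\cdot\nabla u+\chi\int\nabla_Du\cdot\nabla_Dw-\int g(u).
$$

From $\nabla_Dz_t=-\frac12(u\nabla_Dz+z\nabla_Du)$ and $\nabla_Dw=2z\nabla_Dz$ we get

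$$
\frac d{dt}\,2\chi\int|\nabla_Dz|^2=-2\chi\int u|\nabla_Dz|^2-\chi\int\nabla_Du\cdot\nabla_Dw .
$$

When we add these identities, the mixed terms cancel. Thus $E'+I=-\int b\cdot\nabla u$, where

$$
E=\int\Big(h(u)+\frac{v^2}{2k}+2\chi|\nabla_Dz|^2\Big),\qquad
I=\int\Big(\frac{|\nabla_Du|^2}u+2\chi u|\nabla_Dz|^2+g(u)\Big).
$$

Every term in $E$ and $I$ is nonnegative.

For any $\delta>0$,

$$
|\nabla_Du|^p
=\Big(\delta\frac{|\nabla_Du|^2}u\Big)^{\frac r{r+1}}\big(\delta^{-r}u^r\big)^{\frac1{r+1}}
\le\delta\frac{|\nabla_Du|^2}u+\delta^{-r}u^r .
\tag{9}
$$

Apply (A) to $\phi=u(t)$, use (9) with $\delta=1/(2A)$, and recall that $g(s)/s^r\to\infty$. This gives

$$
\Big|\int b\cdot\nabla u\Big|\le A+\frac12\int\frac{|\nabla_Du|^2}u+A(2A)^r\int u^r\le\frac12I+C .
$$

Hence $E'+\frac12I\le C$. By (7),

$$
E(t)+\frac12\int_0^tI\le\int h(u_0)+2\chi\int|\nabla_D\sqrt{w_0}|^2+Ct\qquad(0\le t<T_*).
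\tag{10}
$$

Suppose $T_*<\infty$. Then (10) bounds $v(t)$ in $L^2(\Omega)$, and so in every norm on $V_k$. Consequently $U(t)=\int_0^te^v$ is bounded in $C^1(\overline\Omega)$. This contradicts the continuation criterion, so $T_*=\infty$.

We now restore the index $k$. Note that

$$
|\nabla_Dw_k|^2\le4\|w_0\|_\infty|\nabla_Dz_k|^2,\qquad
4|\nabla_D\sqrt{u_k}|^2=\frac{|\nabla_Du_k|^2}{u_k},\qquad s^r\le g(s)+C .
$$

So (10), together with (9) for $\delta=1$, gives for every $T>0$

$$
\sup_{t\le T}\int\Big(u_k+\frac{v_k^2}k+|\nabla_Dw_k|^2\Big)\le C_T,
\tag{11}
$$

$$
\iint_{Q_T}\Big(g(u_k)+u_k^r+|\nabla_D\sqrt{u_k}|^2+|\nabla_Du_k|^p+u_k|\nabla_Dw_k|^2\Big)\le C_T .
\tag{12}
$$

Since $D$ is bounded and $b\in L^{r/(r-1)}$, these bounds and Hölder's inequality give

$$
\iint_{Q_T}\big(|J_k|+|f(u_k)|\big)\le C_T,\qquad
\sup_{t\le T}\Big\|\frac{v_k(t)}k\Big\|_2\le\frac{C_T}{\sqrt k}.
\tag{13}
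$$

### Step 3. Strong convergence of the density

Let $\psi$ be a monomial and let $k\ge\deg\psi$. By (6), (8) and (13), the functions $t\mapsto\int(u_k+v_k/k)\psi$ all start at $\int u_0\psi$ and have uniformly bounded variation on each $[0,T]$. Apply Helly's theorem with a diagonal argument over all monomials and all $T\in\mathbb N$. The term $v_k/k$ tends to zero by (13). So, along one subsequence,

$$
\lim_{k\to\infty}\int u_k(t)\psi\quad\text{exists for every }t\ge0\text{ and every polynomial }\psi .
\tag{14}
$$

We show that this subsequence is Cauchy in $L^1(Q_T)$. Fix $T,M>0$, and let

$$
G_k=\Big\{t\in[0,T]:\int\big(u_k(t)^r+|\nabla_D\sqrt{u_k(t)}|^2\big)\le M\Big\}.
$$

By (12) and Chebyshev's inequality, $|[0,T]\setminus G_k|\le C_T/M$.

Fix $t\in[0,T]$, and consider only the indices $k$ with $t\in G_k$. Suppose there are infinitely many. For these indices the smooth functions $\sqrt{u_k(t)}$ are bounded in $W_D^{1,2}$. By (B), every subsequence of $u_k(t)$ has a further subsequence converging a.e. The convergence also holds in $L^1(\Omega)$, by Vitali's theorem and the bound $\int u_k(t)^r\le M$.

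By (14), all such limits have the same integrals against polynomials. They therefore coincide, by Weierstrass's theorem. Thus $u_k(t)$ converges in $L^1(\Omega)$ along these indices.

Whether there are finitely or infinitely many such indices, it follows that

$$
d_{kl}(t):=\mathbf 1_{G_k\cap G_l}(t)\,\|u_k(t)-u_l(t)\|_1\longrightarrow0\qquad\text{as }k,l\to\infty .
$$

By (11), $\|u_k(t)-u_l(t)\|_1\le C_T$ on $[0,T]$. So $\int_0^Td_{kl}\to0$ by dominated convergence, while the times outside $G_k\cap G_l$ contribute at most $C_T/M$. Hence

$$
\limsup_{k,l\to\infty}\|u_k-u_l\|_{L^1(Q_T)}\le\frac{C_T}M .
$$

Since $C_T$ does not depend on $M$, the sequence is Cauchy.

Let $u\ge0$ be its limit on $Q_\infty$. After passing to a further subsequence, $u_k\to u$ a.e. The bound on $g(u_k)$ in (12) makes $u_k^r$ uniformly integrable on $Q_T$, because $g(s)/s^r\to\infty$. By Vitali's theorem,

$$
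u_k\to u\ \text{ in }L^r(Q_T),\qquad f(u_k)\to f(u)\ \text{ in }L^1(Q_T)\qquad\text{for every }T .
\tag{15}
$$

### Step 4. Passage to the limit

**The second equation.** Define $w=w_0\exp(-\int_0^tu)$, so that $0\le w\le\|w_0\|_\infty$. For a.e. $x$, the function $w(x,\cdot)$ is locally absolutely continuous, with $w_t=-uw$ and $w(x,0)=w_0(x)$. Integration by parts in $t$ gives (4). Also,

$$
|w_k-w|\le\|w_0\|_\infty\int_0^t|u_k-u|,
$$

so $w_k\to w$ in $L^1(Q_T)$.

**Regularity.** By (11), (12), $p<r$ and $0\le w_k\le w_0$, the sequence $(u_k)$ is bounded in $L^p(0,T;W_D^{1,p})$ and $(w_k)$ is bounded in $L^2(0,T;W_D^{1,2})$. These spaces are closed subspaces of the reflexive spaces $L^p(Q_T)^{1+n}$ and $L^2(Q_T)^{1+n}$. So a diagonal subsequence converges weakly in them for every $T$. The first components of the limits must be $u$ and $w$. This proves (2), with

$$
\nabla_Du_k\rightharpoonup\nabla_Du\ \text{ in }L^p(Q_T),\qquad
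\nabla_Dw_k\rightharpoonup\nabla_Dw\ \text{ in }L^2(Q_T).
$$

**The flux.** The product of a strongly convergent and a weakly convergent sequence in $L^2$ converges weakly in $L^1$. By (15), $\sqrt{u_k}\to\sqrt u$ in $L^2(Q_T)$. Hence

$$
\sqrt{u_k}\,\nabla_Dw_k\rightharpoonup\sqrt u\,\nabla_Dw\quad\text{in }L^1(Q_T).
$$

This sequence is bounded in $L^2(Q_T)$ by (12), so it also converges weakly there. Multiplying by $\sqrt{u_k}$ once more gives $u_k\nabla_Dw_k\rightharpoonup u\nabla_Dw$ in $L^1(Q_T)$. Finally, $u_kb\to ub$ in $L^1(Q_T)$ by (15). Thus each term of $J$ is integrable, and

$$
J_k\rightharpoonup J\quad\text{in }L^1(Q_T).
\tag{16}
$$

**The first equation.** Let $\varphi$ be a polynomial in $(x,t)$ with $\varphi(\cdot,T)=0$. For $k\ge\deg\varphi$, equations (8) and (6) give

$$
\iint_{Q_T}\Big(u_k+\frac{v_k}k\Big)\varphi_t+\int u_0\varphi(\cdot,0)
=\iint_{Q_T}\big(J_k\cdot\nabla\varphi-f(u_k)\varphi\big).
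$$

Letting $k\to\infty$ and using (13), (15) and (16), we obtain

$$
\iint_{Q_T}u\varphi_t+\int u_0\varphi(\cdot,0)=\iint_{Q_T}\big(J\cdot\nabla\varphi-f(u)\varphi\big).
\tag{17}
$$

Now let $\varphi\in C_c^\infty(\overline\Omega\times[0,\infty))$, and choose $T$ so that $\varphi=0$ for $t\ge T$. Take polynomials $P_j\to\varphi$ in $C^1(\overline{Q_T})$. The polynomials $P_j(x,t)-P_j(x,T)$ vanish at $t=T$ and also converge to $\varphi$ in $C^1(\overline{Q_T})$. Both sides of (17) are continuous in this norm, so (17) holds for $\varphi$. This is (3), and Theorems 2 and 1 are proved. $\qquad\blacksquare$
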